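\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Pure-injective modules over arithmetical rings]{The classification of pure-injective modules over valuation rings and arithmetical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All pure-injective modules over an arithmetical ring $R$ are classified, the superdecomposable ones included, and the pure-injective hull of every $R$-module $M$ is computed from the relations $\sum b_im_i\in aM$. The invariants are cardinals attached to the locally closed subsets of a space of types. Some of these subsets collapse cardinals, and this is the only ambiguity in the multiplicities. Among integrally closed domains, only the Pr\"ufer domains have such a theory. Over a valuation domain, polyserial modules satisfy the Jordan-H\"older theorem if and only if all uniserial modules are standard.
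\end{abstract}
\maketitle
\bigskip

We classify the pure-injective modules over valuation rings, and more generally over arithmetical rings, and we determine the pure-injective hull of an arbitrary module over such a ring. The model is Kaplansky's classification of algebraically compact abelian groups \cite{Kap54}. Over a valuation domain, Warfield \cite{War69} found the hulls of the finitely generated modules. Couchot \cite{Cou06} extended this to valuation rings with zerodivisors and treated uniserial and polyserial modules. The indecomposable pure-injective modules are known, and the hulls of their direct sums are classified by multiplicities (\cite{Zie84}, \cite{Fac87}, \cite{EkHe95}, \cite[chapter XIII]{FuSa01}). These results do not reach the pure-injective modules without indecomposable summands. Such modules exist over every valuation domain whose value group contains a densely ordered subset \cite[chapter 12]{Pun01}, and over many Pr\"ufer domains \cite{Gre22}. The best classification result for them known to us is due to Puninski (\cite{Pun03}, \cite[chapter 13]{Pun01}). Over a valuation domain, he classified by geometric invariants the pure-injective modules which are hulls of one element.

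We attach to an arithmetical ring $R$ a topological space $X$, on which the elements of $R$ act by partial translations. Each nonempty locally closed subset $S$ of $X$ gives a pure-injective module $H(S)$. Every module $M$ has a basis, in a sense defined by the relations $\sum b_im_i\in aM$. A basis provides a family of sets $S_i$, and the hull of $M$ is that of $\oplus_iH(S_i)$ (Theorem~\ref{T:basis}). Two families give the same hull if and only if one can be cut up and translated onto the other (Theorem~\ref{T:iso}). From this we obtain a normal form for all pure-injective modules and a complete, independent system of cardinal invariants (Theorem~\ref{T:main}).

The multiplicity of $H(S)$ ranges over the cardinals which $S$ does not collapse. There is no collapse over a countable ring or over a valuation domain of finite Krull dimension. It does occur over other valuation domains, and over the ring of entire functions it makes a simple isomorphism question independent of ZFC. For valuation domains we exhibit $H(S)$ as the hull of a module of step functions with values in uniserial modules (Theorem~\ref{T:step}). Theorem~\ref{T:prufer} shows that the classification extends to no other integrally closed domain. Finally, it is proved in \cite{Cou06} that any two pure-composition series of a countably generated polyserial module are isomorphic. Theorem~\ref{T:JH} shows that this fails without countability, and determines the valuation domains over which it holds.

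The use of spectral categories for pure-injective modules goes back to Facchini \cite{Fac85}. The division into homogeneous parts in Section~\ref{S:card} follows the type I theory of Goodearl and Boyle \cite{GoBo76}. Ozawa \cite{Oza85} discovered that multiplicities can collapse, in the setting of $AW^*$-algebras. The idea of comparing types by translating curves is Puninski's, and Proposition~\ref{P:local} is a form of it for arithmetical rings.

Rings are commutative with unity. A \textbf{valuation ring} is a ring whose ideals form a chain, and a ring is \textbf{arithmetical} if its localizations at maximal ideals are valuation rings. The pure-injective hull of $M$ is denoted by $\widehat{M}$. A nonzero module is \textbf{superdecomposable} if it has no indecomposable summand. A module is \textbf{square-free} if it has no summand $N\oplus N$ with $N\ne0$.

Let $\mathcal{G}$ be the Grothendieck category of additive functors from finitely presented $R$-modules to abelian groups, and put $T_M=-\otimes_RM$. The functor $M\mapsto T_M$ is fully faithful and preserves direct sums. The injective objects of $\mathcal{G}$ are the $T_M$ with $M$ pure-injective, and $T_{\widehat{M}}$ is the injective hull of $T_M$ \cite[chapter 12]{Pre09}. We write $F=T_R$ for the forgetful functor. An element $m\in M$ is regarded as a morphism $F\rightarrow T_M$, whose image is denoted by $\langle m\rangle$.

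Except in Section~\ref{S:prufer}, $R$ is arithmetical. Then the following hold.
\begin{itemize}
\item[(W)] Each finitely presented module $N$ is a summand of a direct sum of modules $R/aR$. Indeed, the sum of all the maps $R/aR\rightarrow N$ splits locally by \cite[Theorem 1]{War70}, hence it splits.
\item[(D)] The lattice of subfunctors of $F$ is distributive. It is the lattice of ideals of the lattice of pp-formulas in one variable, which is distributive by \cite[Section 3]{EkHe95}.
\end{itemize}

\section{The space of types} \label{S:types}
The \textbf{type} of an element $m$ of a module $M$ is
\[t(m)=\{(a,b)\in R^2\mid bm\in aM\}.\]
Let $X$ be the set of types of the nonzero elements of indecomposable pure-injective modules. We put
\[O(a,b)=\{x\in X\mid (a,b)\notin x\}\quad\mathrm{and}\quad V(m)=\{x\in X\mid t(m)\subseteq x\},\]
and we call $V(m)$ the \textbf{support} of $m$. When $R$ is a valuation domain, $X$ is the set of pairs of proper ideals (see Section~\ref{S:val}).

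\begin{proposition} \label{P:space} The following assertions hold:
\begin{enumerate}
\item The sets $O(a,b)$ form a base of a topology on $X$.
\item There is an isomorphism $O\mapsto F_O$ from the lattice of open sets onto the lattice of subfunctors of $F$, such that $F_{O(a,b)}(N)=b(0:_Na)$ and
\[F_O(R/aR)=\{b+aR\mid O(a,b)\subseteq O\}.\]
\item $V(m)$ is closed, and the kernel of $m:F\rightarrow T_M$ is $F_{X\setminus V(m)}$.
\end{enumerate}
\end{proposition}
\textbf{Proof.} Let $F_{a,b}$ be the subfunctor generated by the element $b+aR$ of $F(R/aR)$. Then $F_{a,b}(N)=b(0:_Na)$. By (W), each subfunctor of $F$ is the sum of the $F_{a,b}$ which it contains. Since $T_M(R/aR)=M/aM$, we have $F_{a,b}\subseteq\ker m$ if and only if $(a,b)\in t(m)$. So we may identify $t(m)$ with $\ker m$.

The kernels of the nonzero morphisms from $F$ to indecomposable injective objects are the meet-irreducible proper subfunctors. Hence $X$ is the set of these subfunctors, and each subfunctor $G$ is an intersection of points of $X$. It follows that the map
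\[G\mapsto O(G)=\{x\in X\mid G\not\subseteq x\}\]
is injective. It sends sums to unions, and by (D) it preserves finite intersections. Finally $O(F_{a,b})=O(a,b)$ and $O(\ker m)=X\setminus V(m)$. \qed

\bigskip
A \textbf{piece} is a nonempty locally closed subset $S$ of $X$. Write $S=O\setminus O'$, where $O'\subseteq O$ are open. Then $O\setminus\overline{S}=O'$, so $F_O/F_{O'}$ embeds in $F/F_{X\setminus\overline{S}}$. Its image depends only on $S$, and we denote it by $F_S$. We put $F_\emptyset=0$. The subfunctors of $F_S$ are the $F_U$ with $U$ open in $S$, and $F_U$ is essential if and only if $U$ is dense. By Proposition~\ref{P:space}, $\langle m\rangle\cong F_{V(m)}$.

We define $H(S)$ to be the pure-injective module such that $T_{H(S)}$ is the injective hull of $F_S$. Concretely, for $x\in S$ let $e_x$ be an element of type $x$ in an indecomposable pure-injective module $E_x$. Then $e=(e_x)$ has support $\overline{S}$, and $H(S)$ is a minimal summand of $\prod_{x\in S}E_x$ containing $e$. The module $H(S)$ is indecomposable if and only if $S$ is irreducible. It is superdecomposable if and only if $S$ has no nonempty irreducible open subset.

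For $b\in R$ and $x\in O(0,b)$ we put $bx=\{(a,c)\mid (a,cb)\in x\}$. Thus $b\,t(e)=t(be)$.

\begin{lemma} \label{L:trans}
The map $x\mapsto bx$ is a homeomorphism from $O(0,b)$ onto the closed set $X\setminus O(b,1)$. If $S\subseteq O(0,b)$ is a piece, then $F_{bS}\cong F_S$.
\end{lemma}
\textbf{Proof.} Multiplication by $b$ on $F$ has image $F_{O(0,b)}$ and kernel $F_{O(b,1)}$. So $G\mapsto b^{-1}(G)$ is an isomorphism from the lattice of subfunctors of $F_{O(0,b)}$ onto the lattice of subfunctors containing $F_{O(b,1)}$. Let $x\in O(0,b)$. As a subfunctor, $bx=b^{-1}(x)$. For $G\subseteq F_{O(0,b)}$ we have $G\subseteq x$ if and only if $b^{-1}(G)\subseteq bx$. Hence $x\mapsto bx$ is a topological embedding. Its image is $X\setminus O(b,1)$, because $t(e)\notin O(b,1)$ means that $e=be'$ for some $e'$. If $S=O\setminus O'$ with $O'\subseteq O\subseteq O(0,b)$, then
\[F_S\cong F_O/F_{O'}\cong b^{-1}(F_O)/b^{-1}(F_{O'})\cong F_{bS}.\]
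This completes the proof. \qed

\bigskip
Two pieces $S$ and $S'$ are \textbf{congruent} if $bS=b'S'$ for some $b,b'\in R$ with $S\subseteq O(0,b)$ and $S'\subseteq O(0,b')$. In this case $F_S\cong F_{S'}$. A \textbf{dissection} of $S$ is a family of pairwise disjoint nonempty open subsets of $S$ whose union is dense. The next proposition says that translations account for all isomorphisms.

\begin{proposition} \label{P:local}
Let $f:F_S\rightarrow F_{S'}$ be a monomorphism. Then $S$ has a dissection such that each part $U$ is congruent to the open subset $U'$ of $S'$ defined by $f(F_U)=F_{U'}$.
\end{proposition}
\textbf{Proof.} By Zorn's lemma it is enough to find one such $U$ in each nonempty open subset $W$ of $S$. By (W) there exist $a\in R$ and a nonzero $g\in F_W(R/aR)$. Let $b+aR$ represent $g$. The element $g$ defines a morphism from $\mathrm{Hom}_R(R/aR,-)=F_{O(a,1)}$ to $F_S$. This morphism is multiplication by $b$, followed by the projection onto $F/F_{X\setminus\overline{S}}$. Its image is $F_U$, where $U=\overline{S}\cap O(a,b)\subseteq W$.

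Its kernel is the intersection of $F_{O(a,1)}$ with the subfunctors $bx$, for $x\in\overline{S}\cap O(0,b)$. These points $bx$ form a closed set by Lemma~\ref{L:trans}, and this closed set meets $O(a,1)$ in $bU$. So the kernel is $F_{O(a,1)\setminus bU}$.

In the same way, if $b'+aR$ represents $f(g)$, the morphism defined by $f(g)$ has image $F_{U'}$ and kernel $F_{O(a,1)\setminus b'U'}$. The two kernels are equal since $f$ is monic. Hence $bU=b'U'$. \qed

\section{Pure-injective hulls of arbitrary modules} \label{S:hull}
A \textbf{local element} of $M$ is a pair $(m,U)$, where $m\in M$ and $U$ is a nonempty open subset of $V(m)$. We say that a family $(m_i,U_i)_{i\in I}$ of local elements is \textbf{independent} if it has the following property. For all $a\in R$ and $b_i\in R$, almost all zero, such that $V(m_i)\cap O(a,b_i)\subseteq U_i$ for each $i$,
\[\sum_ib_im_i\in aM\quad\Longrightarrow\quad b_im_i\in aM,\ \forall i\in I.\]
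A \textbf{basis} of $M$ is a maximal independent family. By Zorn's lemma every module has a basis. For a family of pieces $(S_i)_{i\in I}$, we denote by $H(S_i\mid i\in I)$ the pure-injective hull of $\oplus_{i\in I}H(S_i)$.

A local element $(m,U)$ determines a subfunctor $F(m,U)\cong F_U$ of $\langle m\rangle$.

\begin{lemma} \label{L:one}
Each nonzero subfunctor $G$ of $T_M$ contains $F(m,U)$ for some local element $(m,U)$.
\end{lemma}
\textbf{Proof.} By (W), for some $a$, $G(R/aR)$ contains a nonzero element $m+aM$. This element generates the image of $F_{O(a,1)}$ by $m$, which is $F(m,V(m)\cap O(a,1))$. \qed

\begin{theorem} \label{T:basis}
Let $M$ be an $R$-module and $(m_i,U_i)_{i\in I}$ a basis of $M$. Then $\widehat{M}\cong H(U_i\mid i\in I)$.
\end{theorem}
\textbf{Proof.} By Proposition~\ref{P:space},
\[F(m,U)(R/aR)=\{bm+aM\mid V(m)\cap O(a,b)\subseteq U\}.\]
By (W), a sum of subfunctors is direct as soon as it is direct on each module $R/aR$. So a family of local elements is independent if and only if the sum of the corresponding subfunctors is direct. By Lemma~\ref{L:one} and maximality, $\oplus_iF(m_i,U_i)$ is essential in $T_M$. It is also isomorphic to an essential subfunctor of $\oplus_iT_{H(U_i)}$. It remains to take injective hulls. \qed

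\bigskip
In particular, when $\widehat{M}$ is a finite direct sum of indecomposable modules, as it is for polyserial modules \cite[Theorem 3.3]{Cou06}, the number of summands is the largest size of an independent family in $M$.

To compare two families we use the spectral category $\mathcal{S}$ of $\mathcal{G}$ \cite{GaOb66}. It is a Grothendieck category with the same objects as $\mathcal{G}$, in which every subobject is a summand. The canonical functor $\mathcal{G}\rightarrow\mathcal{S}$ is left exact, preserves direct sums and inverts essential monomorphisms. Every subobject in $\mathcal{S}$ comes from a subobject in $\mathcal{G}$. Two objects are isomorphic in $\mathcal{S}$ if and only if they have isomorphic essential subobjects in $\mathcal{G}$, that is, isomorphic injective hulls.

We write $[S]$ for $F_S$ regarded in $\mathcal{S}$. Its subobjects are the $[U]$ with $U$ open in $S$. For nonempty open subsets $U_j$, we have $[S]=\oplus_j[U_j]$ exactly when they form a dissection of $S$. The following facts are well known (see \cite{War69b} for the first), and we recall their proofs.

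\begin{lemma} \label{L:refine} In $\mathcal{S}$ the following assertions hold:
\begin{enumerate}
\item If $\oplus_iA_i=\oplus_jB_j$, there exist objects $C_{ij}$ such that $A_i\cong\oplus_jC_{ij}$ and $B_j\cong\oplus_iC_{ij}$ for all $i,j$.
\item Two objects which embed in each other are isomorphic.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$ Well-order the index sets, denote the partial sums by $A_{<i}$, $A_{\leq i}$, and so on, and put
\[C_{ij}=(A_{\leq i}\cap B_{\leq j})\big/\big((A_{<i}\cap B_{\leq j})+(A_{\leq i}\cap B_{<j})\big).\]
For fixed $i$, the objects $A_{<i}+(A_{\leq i}\cap B_{<j})$ give a continuous chain from $A_{<i}$ to $A_{\leq i}$ with factors $C_{ij}$. All its steps split, so $A_i\cong\oplus_jC_{ij}$. The other assertion is symmetric.

$(2)$ If $B\cong A\oplus C$ and $A\cong B\oplus D$, then $A\cong A\oplus C\oplus D$. So $A$ has a summand $C^{(\mathbb{N})}$, whence $A\cong A\oplus C$. \qed

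\bigskip
We say that two families of pieces are \textbf{equidecomposable} if their members have dissections such that there is a bijection, between all the parts of the first family and all the parts of the second, which matches congruent parts.

\begin{theorem} \label{T:iso}
The modules $H(S_i\mid i\in I)$ and $H(S'_j\mid j\in J)$ are isomorphic if and only if the families $(S_i)_{i\in I}$ and $(S'_j)_{j\in J}$ are equidecomposable. Consequently, two modules have isomorphic pure-injective hulls if and only if the families of pieces given by their bases are equidecomposable.
\end{theorem}
\textbf{Proof.} The two modules are isomorphic if and only if $\oplus_i[S_i]\cong\oplus_j[S'_j]$. By Lemma~\ref{L:trans} this holds for equidecomposable families.

Conversely, assume that it holds. By Lemma~\ref{L:refine} there exist open sets $U_{ij}\subseteq S_i$ and $U'_{ij}\subseteq S'_j$ such that
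\[[S_i]=\oplus_j[U_{ij}],\quad [S'_j]=\oplus_i[U'_{ij}]\quad\mathrm{and}\quad [U_{ij}]\cong[U'_{ij}].\]
After replacing these sets with dense open subsets, we have $F_{U_{ij}}\cong F_{U'_{ij}}$ in $\mathcal{G}$. Proposition~\ref{P:local} dissects $U_{ij}$ and $U'_{ij}$ into congruent parts. The last assertion follows from Theorem~\ref{T:basis}. \qed

\section{The cardinal invariants} \label{S:card}
Two pieces are \textbf{orthogonal} if they have no congruent nonempty open subsets. Two objects of $\mathcal{S}$ are orthogonal if they have no isomorphic nonzero subobjects, that is, if there is no nonzero morphism between them. By Lemma~\ref{L:trans} and Proposition~\ref{P:local}, $S$ and $S'$ are orthogonal if and only if $[S]$ and $[S']$ are. The objects orthogonal to a given object are closed under direct sums. Hence the sum of a family of pairwise orthogonal subobjects is direct.

Let $\lambda<\kappa$ be cardinals. We say that a nonempty space $S$ \textbf{collapses} $\kappa$ to $\lambda$ if it has open subsets $W_{\alpha\beta}$, for $\alpha<\kappa$ and $\beta<\lambda$, such that:
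\begin{itemize}
\item for each $\alpha$, $\cup_\beta W_{\alpha\beta}$ is dense;
\item for each $\beta$, the sets $W_{\alpha\beta}$ are pairwise disjoint.
\end{itemize}
This means that the algebra of regular open subsets of $S$ forces an injection of $\kappa$ into $\lambda$. The property passes to nonempty open subsets.

\begin{lemma} \label{L:collapse} Let $S$ be a piece. Then:
\begin{enumerate}
\item Disjoint nonempty open subsets of $S$ are orthogonal, and $H(S)$ is square-free.
\item For $\lambda<\kappa$, the modules $H(S)^{(\kappa)}$ and $H(S)^{(\lambda)}$ have isomorphic pure-injective hulls if and only if $S$ collapses $\kappa$ to $\lambda$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$ Let $U$ and $U'$ be disjoint. The graph of an isomorphism between nonzero subfunctors of $F_U$ and $F_{U'}$ would be a nonzero subfunctor of $F_{U\cup U'}$ meeting neither $F_U$ nor $F_{U'}$. This contradicts (D).

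$(2)$ The condition on the hulls means that $[S]^{(\kappa)}\cong[S]^{(\lambda)}$. If it holds, Lemma~\ref{L:refine} gives open sets with $[W_{\alpha\beta}]\cong[W'_{\alpha\beta}]$, such that $\cup_\beta W_{\alpha\beta}$ is dense for each $\alpha$ and the $W'_{\alpha\beta}$ are pairwise disjoint for each $\beta$. By $(1)$, $W_{\alpha\beta}$ and $W'_{\alpha\beta}$ have the same closure in $S$. So the $W_{\alpha\beta}$ are also pairwise disjoint for each $\beta$.

Conversely, let the sets $W_{\alpha\beta}$ be given. For each $\alpha$, $[S]$ is a quotient of $\oplus_\beta[W_{\alpha\beta}]$, hence embeds in it. For each $\beta$, $\oplus_\alpha[W_{\alpha\beta}]$ embeds in $[S]$. So $[S]^{(\kappa)}$ embeds in $[S]^{(\lambda)}$, and we apply Lemma~\ref{L:refine}. \qed

\bigskip
A family $(S_i,\kappa_i)_{i\in I}$ is \textbf{reduced} if the $S_i$ are pairwise orthogonal pieces, the $\kappa_i$ are nonzero cardinals, and no nonempty open subset of $S_i$ collapses $\kappa_i$ to a smaller cardinal. Here is the classification.

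\begin{theorem} \label{T:main} Let $R$ be an arithmetical ring. Then:
\begin{enumerate}
\item Each pure-injective $R$-module is isomorphic to the pure-injective hull of
\[\bigoplus_{i\in I}H(S_i)^{(\kappa_i)}\]
for some reduced family $(S_i,\kappa_i)_{i\in I}$.
\item Two reduced families $(S_i,\kappa_i)_{i\in I}$ and $(S'_j,\kappa'_j)_{j\in J}$ give isomorphic modules if and only if, for each cardinal $\kappa$, the families $(S_i\mid\kappa_i=\kappa)$ and $(S'_j\mid\kappa'_j=\kappa)$ are equidecomposable.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Let $M$ be a module and $A$ a subobject of $T_M$ in $\mathcal{S}$. We call $(S,\kappa)$ a component of $A$ if $\kappa\ne0$ and $A\cong[S]^{(\kappa)}\oplus B$, where $B$ is orthogonal to $[S]$. The first summand is then the sum of the images of all morphisms $[S]\rightarrow A$, so it depends only on $A$ and $[S]$. By Lemma~\ref{L:collapse}, $(U,\kappa)$ is a component too, for each nonempty open subset $U$ of $S$.

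$(1)$ We proceed in two steps.

\textsl{Step 1.} We show that each $A\ne0$ has a component $(S,\kappa)$ such that no nonempty open subset of $S$ collapses $\kappa$. By Lemma~\ref{L:one}, $A$ contains some $[S_0]\neq0$. A maximal family of copies of $[S_0]$ with direct sum gives $A=[S_0]^{(\lambda)}\oplus B$, where $[S_0]$ does not embed in $B$. Take a maximal family of pairwise disjoint nonempty open subsets $W$ of $S_0$ such that $[W]$ embeds in $B$, and let $U$ be its union. These sets are pairwise orthogonal, so $[U]$ embeds in $B$. Hence $S=S_0\setminus\overline{U}$ is not empty. By maximality $[S]$ is orthogonal to $B$, and it is orthogonal to $[U]$. Since $[S_0]=[S]\oplus[U]$, the pair $(S,\lambda)$ is a component of $A$.

Now, among all the components of $A$, choose one whose cardinal is smallest. By Lemma~\ref{L:collapse} it has the required property.

\textsl{Step 2.} Let $A=T_M$, and take a maximal reduced family $(S_i,\kappa_i)$ of components of $A$. The corresponding summands are pairwise orthogonal, so
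\[A=\big(\oplus_i[S_i]^{(\kappa_i)}\big)\oplus B,\]
and $B$ is orthogonal to each $[S_i]$. If $B\ne0$, Step 1 gives a component of $B$. Its piece is orthogonal to each $S_i$, so it is a component of $A$ which can be added to the family. Hence $B=0$.

$(2)$ The condition is sufficient by Theorem~\ref{T:iso}. Conversely, suppose that both families give the same object $A$. All the pairs $(S_i,\kappa_i)$ and $(S'_j,\kappa'_j)$ are components of $A$. Since $[S_i]$ embeds in $\oplus_j[S'_j]^{(\kappa'_j)}$, each nonempty open subset of $S_i$ contains a nonempty open set $U$ congruent to an open subset $U'$ of some $S'_j$. Then $(U,\kappa_i)$ and $(U',\kappa'_j)$ are components of $A$ and $[U]\cong[U']$. So $[U]^{(\kappa_i)}\cong[U]^{(\kappa'_j)}$. As $U$ does not collapse $\kappa_i$ and $U'$ does not collapse $\kappa'_j$, Lemma~\ref{L:collapse} gives $\kappa_i=\kappa'_j$.

Put $B_\kappa=\oplus_{\kappa_i=\kappa}[S_i]$ and $B'_\kappa=\oplus_{\kappa'_j=\kappa}[S'_j]$. Dissecting each $S_i$ into sets $U$ as above, we see that $B_\kappa$ is a direct sum of pairwise orthogonal objects which embed in $B'_\kappa$. Thus $B_\kappa$ embeds in $B'_\kappa$. By symmetry and Lemma~\ref{L:refine}, $B_\kappa\cong B'_\kappa$. We conclude by Theorem~\ref{T:iso}. \qed

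\bigskip
The irreducible pieces give the indecomposable summands, with their usual multiplicities. They collapse no cardinal, by the following lemma. A space is \textbf{ccc} if each family of pairwise disjoint nonempty open subsets is countable.

\begin{lemma} \label{L:ccc}
A space which has a nonempty ccc open subset collapses no cardinal. In particular, if $R$ is countable, all cardinals are allowed in Theorem~\ref{T:main}.
\end{lemma}
\textbf{Proof.} Suppose that a ccc space collapses $\kappa$ to $\lambda<\kappa$. Counting the nonempty $W_{\alpha\beta}$ gives $\kappa\leq\lambda\aleph_0$, so $\lambda$ is finite. By density, some point belongs to $\cup_\beta W_{\alpha\beta}$ for all $\alpha\leq\lambda$. Two of these $\lambda+1$ indices then use the same $\beta$, which is impossible. If $R$ is countable, $X$ has a countable base. \qed

\begin{example} \textnormal{Let $R$ be the B\'ezout domain of entire functions and $M=\mathbb{C}^{\mathbb{N}}/\mathbb{C}^{(\mathbb{N})}$. By interpolation, $M$ is a quotient ring of $R$. So $T_M=\langle1\rangle$ and $\widehat{M}=H(V(1))$. Let $Z(a)$ be the set of zeros of $a$ in $\mathbb{N}$. Each free ultrafilter $\mathfrak{u}$ on $\mathbb{N}$ gives a residue field of $M$, and so a point of $X$. This point lies in $O(a,b)$ if and only if $Z(a)\setminus Z(b)\in\mathfrak{u}$, while $b\in aM$ if and only if $Z(a)\setminus Z(b)$ is finite. Hence these points form a dense subspace of $V(1)$ homeomorphic to $\beta\mathbb{N}\setminus\mathbb{N}$. By \cite{BPS80}, this space collapses $2^{\aleph_0}$ to the distributivity number $\mathfrak{h}$, and it preserves the cardinals which are at most $\mathfrak{h}$ or greater than $2^{\aleph_0}$. Thus, for $\lambda<\kappa$,
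\[\widehat{M^{(\lambda)}}\cong\widehat{M^{(\kappa)}}\quad\Longleftrightarrow\quad\mathfrak{h}\leq\lambda<\kappa\leq2^{\aleph_0}.\]
For $\lambda=\aleph_1$ and $\kappa=\aleph_2$ this fails under the continuum hypothesis and holds in Cohen's model. So it is independent of ZFC.}
\end{example}

\section{Pure-injective modules over valuation domains} \label{S:val}
In this section $R$ is a valuation domain with quotient field $Q$, maximal ideal $P$, valuation $v$ and value group $\Gamma$. For proper ideals $I$ and $J$ we put
\[J^*=\cup_{r\notin J}r^{-1}R\quad\mathrm{and}\quad U_{I,J}=J^*/I.\]
The element $1+I$ has annihilator $I$, and it is divisible by $r$ if and only if $r\notin J$. Its type belongs to $X$, because the hull of a uniserial module is indecomposable \cite[Proposition 5.1]{Fac87}. This hull is computed in \cite[Theorem 2.4]{Cou06}.

On the other hand, $O(a,b)$ is empty if $b\in aR$, and $O(rs,s)=O(0,s)\cap O(r,1)$. So a type in $X$ is determined by the corresponding pair of ideals. We recover the description of \cite{Zie84}: $X$ is the set of pairs $(I,J)$ of proper ideals. The sets
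\[B(s,r)=\{(I,J)\mid s\notin I,\ r\in J\}\]
form a base of the topology, and $b(I,J)=((I:b),bJ)$ for $b\notin I$. The type $(I,J)$ is contained in $(I',J')$ if and only if $I\subseteq I'$ and $J\supseteq J'$.

Since $H(S)=H(\overline{S})$, it is enough to describe $H(C)$ for a nonempty closed set $C$. Let $Y$ be the set of minimal types in $C$. By Zorn's lemma each point of $C$ contains a point of $Y$, so $Y$ is dense in $C$. The set $Y$ is the graph of a strictly increasing function $I\mapsto J$, and we may think of it as a curve. Let $L(C)$ be the module of \textbf{step functions} on $Y$. Its elements are those $f\in\prod_{(I,J)\in Y}U_{I,J}$ for which $Y$ has a finite partition into clopen sets, on each of which $f(I,J)=q+I$ for a fixed $q\in Q$. If $C$ is the closure of a point, $L(C)$ is uniserial.

\begin{theorem} \label{T:step}
The pure-injective hull of $L(C)$ is $H(C)$. Consequently, each pure-injective module over a valuation domain is the hull of a direct sum of modules of step functions.
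\end{theorem}
\textbf{Proof.} First we show that $Y\cap B(s,0)$ is closed in $Y$ for $s\ne0$. Let $(I,J)\in Y$ be in its closure, with $s\in I$. Then $B(s,r)$ meets $C$ for each $r\in J$. So $(Ps,J)\in C$, which contradicts the minimality of $(I,J)$.

It follows that each $f\in L(C)$ is a finite sum $\sum_kq_ke_{W_k}$, where the $W_k$ are disjoint clopen sets, $e_W$ is the characteristic function of $W$, and $q_ke_{W_k}$ vanishes nowhere on $W_k$. If $a\ne0$ divides all the values of $f$, then $\sum_ka^{-1}q_ke_{W_k}\in L(C)$. Hence $L(C)$ is pure in the product, and $V(f)$ is the closure of the set of types of the nonzero values of $f$. In particular $V(e_W)=\overline{W}$, and $\langle e_Y\rangle\cong F_C$.

We say that a subfunctor $G$ of $T_{L(C)}$ is dominated if $G\cap\langle e_Y\rangle$ is essential in $G$. This property passes to subfunctors, direct sums and essential extensions. By Lemma~\ref{L:one} it is enough to show that each $\langle f\rangle$ is dominated.

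Let $W=O\cap Y$ be clopen in $Y$, with $O$ open in $X$. The set $O$ misses the support of $e_{Y\setminus W}$. So $F_O$ has the same image by $e_Y$ and by $e_W$. This image is essential in $\langle e_W\rangle$ since $O\cap\overline{W}$ is dense in $\overline{W}$. Thus $\langle e_W\rangle$ is dominated.

Next let $f=qe_W$ vanish nowhere on $W$. If $q\in R$, then $\langle f\rangle\subseteq\langle e_W\rangle$. If $q=r^{-1}$ with $r\in R$, then $\langle e_W\rangle=\langle rf\rangle$ is the subfunctor of $\langle f\rangle$ attached to the dense open set $V(f)\cap O(0,r)$. In both cases $\langle f\rangle$ is dominated. For a general $f$ we have $\langle f\rangle\subseteq\oplus_k\langle q_ke_{W_k}\rangle$, and the proof is complete. \qed

\bigskip
The next proposition and example concern the multiplicities.

\begin{proposition} \label{P:finite}
If $R$ has finite Krull dimension, no piece collapses a cardinal.
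\end{proposition}
\textbf{Proof.} Let $S$ be a piece. For each pair $(s,r)$ such that $S\cap B(s,r)\ne\emptyset$, put
\[\Sigma(s,r)=\{v(s')\mid s'\in sR,\ S\cap B(s',r)\ne\emptyset\}.\]
This is a convex subset of $\Gamma$ with least element $v(s)$. Let $\Delta(s,r)$ be the convex subgroup generated by $\Sigma(s,r)-v(s)$. We choose $(s,r)$ so that $\Delta=\Delta(s,r)$ is minimal. By Lemma~\ref{L:ccc} it is enough to show that $S\cap B(s,r)$ is ccc.

Consider pairwise disjoint nonempty open subsets of it. We may assume that they are of the form $U_k=S\cap B(s_k,r_k)$, with $s_k\in sR$ and $r\in r_kR$. Then $\Sigma(s_k,r_k)\subseteq\Sigma(s,r)$, and $\Delta(s_k,r_k)=\Delta$ by minimality. The sets $\Sigma(s_k,r_k)$ are pairwise disjoint. Indeed, if $v(s')$ belongs to those of indices $k$ and $l$, and $r_l\in r_kR$, then the nonempty set $S\cap B(s',r_k)$ is contained in $U_k\cap U_l$.

If $\Delta=0$ there is at most one index $k$. Otherwise let $\Delta'$ be the largest proper convex subgroup of $\Delta$, and embed $\Delta/\Delta'$ in $\mathbb{R}$. The images of the sets $\Sigma(s_k,r_k)-v(s)$ span nondegenerate real intervals with disjoint interiors. So there are only countably many of them. \qed

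\begin{example} \textnormal{Let $K$ be an ordered abelian group of uncountable cardinality $\kappa$, and let $\Gamma=K^{(\mathbb{N})}$, ordered lexicographically. The set $C=\{(I,J)\mid J\subseteq I\}$ is closed, and it meets $B(s,r)$ if and only if $v(s)<v(r)$. Since $\Gamma$ is densely ordered, $H=H(C)$ is superdecomposable. For $\alpha\in K$ and $n\in\mathbb{N}$, let $W_{\alpha n}$ be the union of the sets $C\cap B(s,r)$ such that $v(s)$ and $v(r)$ agree in the coordinates $0,\dots,n$, their $n$-th coordinate being $\alpha$. For fixed $n$ these sets are pairwise disjoint. Each nonempty open interval of $\Gamma$ contains all the elements with a certain finite initial segment, so $\cup_nW_{\alpha n}$ is dense. Hence the nonzero square-free module $H$ satisfies $\widehat{H^{(\aleph_0)}}\cong\widehat{H^{(\kappa)}}$.}
\end{example}

\section{A criterion for Pr\"ufer domains} \label{S:prufer}
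A classification by multiplicities requires enough square-free modules. We show that this fails as soon as a local ideal needs three generators.

\begin{proposition} \label{P:three}
Let $R$ be any commutative ring, $\mathfrak{m}$ a maximal ideal and $A=(a_0,a_1,a_2)$ an ideal such that $A/\mathfrak{m}A$ has dimension $3$ over $k=R/\mathfrak{m}$. Then there is a nonzero pure-injective $R$-module with no nonzero square-free summand.
\end{proposition}
\textbf{Proof.} Let $\Lambda=k\langle y,z\rangle$ be the free algebra, and let $L$ be the free $R/\mathfrak{m}A$-module on the monomials of $\Lambda$. Then $L/\mathfrak{m}L=\Lambda$ and $AL=a_0\Lambda\oplus a_1\Lambda\oplus a_2\Lambda$. Let $M$ be the quotient of $L$ by the kernel of the map
\[AL\rightarrow\Lambda,\quad a_0u_0+a_1u_1+a_2u_2\mapsto u_0+yu_1+zu_2.\]
We identify $a_0M=AM$ with $\Lambda$. The graphs of left multiplication by $y$ and by $z$ are $\{(a_0m,a_1m)\mid m\in M\}$ and $\{(a_0m,a_2m)\mid m\in M\}$. So all left multiplications on $\Lambda$ are pp-definable in $M$. Each right multiplication on $\Lambda$ lifts to an endomorphism of $L$, and this induces an endomorphism of $M$.

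Extend the objects of $\mathcal{G}$ to all modules by direct limits. Evaluation at $M$ is then exact and preserves direct limits. Let $G$ be the quotient of $a_0F$ by its largest subfunctor vanishing at $M$. Then $G(M)=\Lambda$, and a nonzero subfunctor $G'$ of $G$ has a nonzero value $G'(M)$. This value is stable under the endomorphisms of $M$, so it is a right ideal of $\Lambda$.

Choose $0\ne w\in G'(M)$. By pp-definability there is a subfunctor $D$ of $G'\oplus G'$ such that
\[D(M)=\{(wyu,wzu)\mid u\in\Lambda\}.\]
Let $G_1$ and $G_2$ be its two projections. The kernels of $D\rightarrow G_1$ and $D\rightarrow G_2$ vanish at $M$, and so does $G_1\cap G_2$. Hence these three functors are zero, and $G'$ contains $G_1\oplus G_2$ with $G_1\cong G_2\ne0$. The injective hull of $G$ gives the required module. \qed

\begin{theorem} \label{T:prufer}
An integrally closed domain $R$ is a Pr\"ufer domain if and only if each nonzero pure-injective $R$-module has a nonzero square-free summand.
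\end{theorem}
\textbf{Proof.} The condition is necessary by Theorem~\ref{T:main} and Lemma~\ref{L:collapse}. If $R$ is not Pr\"ufer, there exist a maximal ideal $\mathfrak{m}$ and nonzero $a,b\in R$ such that neither $a/b$ nor $b/a$ belongs to $R_{\mathfrak{m}}$. By \cite[Theorem 67]{Kap74}, $a/b$ is not a root of a polynomial over $R_{\mathfrak{m}}$ with a unit coefficient. So Proposition~\ref{P:three} applies to $A=(a^2,ab,b^2)$. \qed

\section{Pure-composition series of polyserial modules} \label{S:poly}
Again $R$ is a valuation domain. A \textbf{pure-composition series} of a module is a finite chain of pure submodules, from $0$ to the module, with nonzero uniserial factors. A module which has one is \textbf{polyserial}. A uniserial module is \textbf{standard} if it is a quotient of a submodule of $Q$. A standard uniserial module which contains an element of type $(I,J)$ is isomorphic to $U_{I,J}$. Countably generated uniserial modules are standard \cite[chapter X]{FuSa01}, but non-standard ones exist over suitable valuation domains, in ZFC \cite{FuSh89}.

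\begin{theorem} \label{T:JH} The following conditions are equivalent:
\begin{enumerate}
\item Any two pure-composition series of a polyserial $R$-module have the same factors, up to order and isomorphism.
\item Every uniserial $R$-module is standard.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(2)\Rightarrow(1)$ We take for $\widehat{R}$ a maximal immediate extension of $R$ \cite{War69}. If $U_1,\dots,U_n$ are the factors of a series, the modules $\widehat{R}\otimes_RU_k$ do not depend on the series \cite[Theorem 3.3]{Cou06}. Each element of $\widehat{R}\otimes_RU_k$ has the form $\varepsilon\otimes u$, where $\varepsilon$ is a unit of $\widehat{R}$, so it has the type of $u$. Hence $\widehat{R}\otimes_RU_k$ determines the standard module $U_k$.

$(1)\Rightarrow(2)$ Suppose that $U$ is a non-standard uniserial module. Let $u\in U$ be a nonzero element of type $(I,J)$, and put $U'=U_{I,J}$ and $u'=1+I$. For $r\notin J$, choose $u_r\in U$ and $u'_r\in U'$ such that $ru_r=u$ and $ru'_r=u'$. Both elements have annihilator $rI$, and they have the same type. The modules $U$ and $U'$ are the unions of the chains $(Ru_r)$ and $(Ru'_r)$. So $U'$ is not countably generated.

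We claim that $U'/K\not\cong U'$ for some proper submodule $K$. Otherwise all the nonzero quotients of $U'$ would be isomorphic to $U'/Pu'$, and so would have a simple submodule. Then $U'$ would have a submodule of length two, whence $P$ would be principal. Moreover each proper submodule would be of the form $Pw$, hence cyclic. This would make $U'$ countably generated.

After replacing $u$ and $u'$ with some $u_r$ and $u'_r$, we may assume that $K\subseteq Ru'$. We embed $K$ in $U$ by the isomorphism $Ru'\cong Ru$, and we let $M$ be the pushout of $U$ and $U'$ over $K$. The map $u'_r\mapsto u_r$ extends the embedding of $K$. So $U$ is a summand of $U+Ru'_r$ for each $r$, and therefore it is pure in $M$. In the same way $U'$ is pure in $M$. Thus $M$ has a series with factors $U$ and $U'/K$, and a series with factors $U'$ and $U/K$. The module $U'$ is isomorphic to no factor of the first. \qed

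\end{document}
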